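\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\corank}{corank}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\C{\mathbf{C}}
\def\F{\mathbf{F}}
\def\Qbar{\overline{\Q}}
\def\lra{\longrightarrow}
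\def\fp{\mathfrak{p}}
\def\fq{\mathfrak{q}}
\def\cO{\mathcal{O}}
\def\cV{\mathcal{V}}
\def\cW{\mathcal{W}}
\def\sH{\mathscr{H}}
\def\sM{\mathscr{M}}
\def\sR{\mathscr{R}}

\begin{document}
\title{On the Nonvanishing of the Gross Regulator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gross conjectured that the $p$-adic regulator of a totally odd character of a totally real field is non-zero. We show that the transcendence theorems of Baker--Brumer and Waldschmidt--Roy do not imply this, whatever auxiliary matrices and algebraic numbers they are applied to. We construct a Galois equivariant substitute for the $p$-adic logarithm that satisfies both theorems, and for which Gross's conjecture fails in every case not covered by the Ax--Brumer argument (provided that the local Schur indices are trivial). The defect is about one third of the size of the regulator matrix. Leopoldt's conjecture fails for this substitute in the same way. For the true logarithm, we deduce from a theorem of Smith that all principal minors of the regulator matrix are non-zero for a set of density one in families of twists of order $p$.
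\end{abstract}

\tableofcontents

\section{Introduction}

Let $p$ be a prime number, let $F$ be a totally real field, and let
\[ \chi\colon \Gal(\overline{F}/F) \lra \Qbar^* \]
be a totally odd character, cutting out a CM field $H$. Throughout the paper $\Qbar$ is regarded as a subfield of both $\C$ and $\Qbar_p$. Write $R$ for the set of primes $\fp \mid p$ of $F$ with $\chi(\fp)=1$, and put $r_\chi = \#R$.

For $\fp \in R$, the $\chi^{-1}$-component of the group of $\fp$-units of $H$, tensored with $\Qbar$, is a line. Let $u_\fp$ be a generator. The choice of a prime of $H$ above $\fq \in R$ embeds $H$ in $F_\fq$, and allows us to apply the homomorphisms
\begin{equation} \label{e:ol}
o_\fq = \ord_\fq, \qquad \ell_\fq = \log_p \circ \Norm_{F_\fq/\Q_p}
\end{equation}
to $u_\fp$. Gross's regulator is
\[ \sR_p(\chi) = \det \sM_p(\chi), \qquad \text{where } \sM_p(\chi) = \left( - \frac{\ell_\fq(u_\fp)}{o_\fp(u_\fp)} \right)_{\fp, \fq \in R}. \]

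\begin{conjecture}[Gross \cite{gross}] \label{c:gross}
We have $\sR_p(\chi) \neq 0$.
\end{conjecture}

This is the part of Gross's conjectures on $p$-adic $L$-functions at $s=0$ that remains open. By the leading term formula of Dasgupta, Kakde and Ventullo \cite{dkv}, it is equivalent to the equality $\ord_{s=0} L_p(\chi\omega, s) = r_\chi$, where $\omega$ is the Teichm\"uller character. Dasgupta and Spie\ss\ \cite{ds} proposed an analytic formula for every principal minor of $\sM_p(\chi)$, but such a formula does not tell us whether the minor vanishes.

The known general results come from two theorems of transcendence theory. Let $M$ be a $b \times a$ matrix, with $a,b>0$, whose entries lie in a $\Qbar$-vector space $\Lambda$. We call $M$ {\em semistable} if
\begin{equation} \label{e:ss}
a \dim B' \ge b \dim A'
\end{equation}
for all subspaces $A' \subset \Qbar^a$ and $B' \subset \Qbar^b$ such that $MA' \subset B' \otimes \Lambda$. For example, a matrix with linearly independent entries is semistable. Iwasawa's logarithm $L = \log_p \colon \Qbar^* \to \Qbar_p$ has the following properties.
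\begin{enumerate}
\item[(L1)] The kernel of $L$ consists of the products of a root of unity and a rational power of $p$.
\item[(L2)] We have $L(\sigma x) = \sigma L(x)$ for all $\sigma \in D := \Gal(\Qbar_p/\Q_p)$.
\item[(L3)] If $L(x_1), \dotsc, L(x_n)$ are linearly independent over $\Q$, then they are, together with $1$, linearly independent over $\Qbar$.
\item[(L4)] Every semistable $b \times a$ matrix with entries in the $\Qbar$-span of $1$ and $L(\Qbar^*)$ has rank at least $ab/(a+b)$.
\end{enumerate}
Property (L3) is the Baker--Brumer theorem \cite{brumer}, in the inhomogeneous form given by the $p$-adic analytic subgroup theorem \cite{fp}. Property (L4) is Roy's extension \cite[Corollary 1]{roy} of the theorem of Waldschmidt and Masser \cite{wald, masser}. It contains the six exponentials theorem and its strong form.

For an irreducible Artin representation $\rho$ of $\Gal(\Qbar/\Q)$, put $r(\rho) = \dim \rho^D$, and let $s(\rho)$ be the Schur index of $\rho$ over $\Q_p$. Recall that $s(\rho)=1$ if $p$ does not divide the order of the image of $\rho$. Write
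\[ \Ind_F^\Q \chi = \bigoplus_\rho \rho^{m_\rho}, \qquad \text{so that } r_\chi = \sum_\rho m_\rho r(\rho). \]
If $r(\rho) \le 1$ for every constituent $\rho$, then Conjecture~\ref{c:gross} follows from (L3) by the argument of Ax and Brumer; see \cite{gross, jaulent}. In general, (L4) shows that $\sM_p(\chi)$ has rank at least $r_\chi/2$ (Maksoud \cite{maksoud}). We refer to \cite{hk} for further cases, and to \cite{dk} for a conjectural approach through transcendence theory.

There is good reason to try to get more out of (L4). It can be applied to any matrix of linear forms in the entries of $\sM_p(\chi)$ and in logarithms of auxiliary algebraic numbers. Roy \cite{roy2} and Fischler \cite{fischler} used matrices of linear forms in this way to rule out a number of systems of non-linear relations among logarithms. Moreover (L4) can be almost an equality when there are no relations at all. Exterior multiplication by a vector with $2n+1$ independent coordinates, from degree $n$ to degree $n+1$, is a semistable square matrix whose rank is only $(n+1)/(2n+1)$ times its size (see \cite{dm}). One may therefore hope that the relation $\sR_p(\chi) = 0$ would push the rank of some large matrix below one half.

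Our main result is that this never happens.

\begin{defn}
A {\em pseudo-logarithm} is a homomorphism $L\colon \Qbar^* \to \Qbar_p$ satisfying (L1)--(L4).
\end{defn}

The local norm of an element of $H$ is algebraic, so we may replace $\log_p$ by a pseudo-logarithm $L$ in (\ref{e:ol}). This gives a matrix $\sM_L(\chi)$ with determinant $\sR_L(\chi)$.

\begin{theorem} \label{t:main}
There is a pseudo-logarithm $L$, equal to $\log_p$ on the maximal abelian extension of $\Q$, such that for every totally real field $F$ and every totally odd character $\chi$ of $F$ we have
\[ \corank \sM_L(\chi) = \sum_\rho m_\rho \, s(\rho) \left\lfloor \frac{r(\rho)+1}{3s(\rho)} \right\rfloor. \]
\end{theorem}

\begin{cor} \label{c:main}
Suppose that $s(\rho)=1$ for all constituents $\rho$ of $\Ind_F^\Q \chi$. Then $\sR_L(\chi) \neq 0$ for every pseudo-logarithm $L$ if and only if $r(\rho) \le 1$ for all these $\rho$.
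\end{cor}

For such characters, therefore, no case of Conjecture~\ref{c:gross} beyond the classical ones is a consequence of (L1)--(L4). These properties also cannot give a bound $c \, r_\chi$ for the corank with $c < 1/3$. The same phenomenon occurs for Leopoldt's conjecture, and for a single non-linear relation of any shape.

\begin{theorem} \label{t:leo}
The pseudo-logarithm in Theorem~\ref{t:main} can be chosen so that the Leopoldt defect of every totally real Galois extension $K/\Q$, computed with $L$ in place of $\log_p$, is
\[ \sum_{\rho} \dim \rho \cdot s(\rho) \left\lfloor \frac{\dim \rho+1}{3s(\rho)} \right\rfloor. \]
Here $\rho$ runs through the irreducible representations of $\Gal(K/\Q)$.
\end{theorem}

\begin{theorem} \label{t:hyp}
Let $f \in \Q[x_1, \dotsc, x_n]$ be an absolutely irreducible homogeneous polynomial of degree at least $2$ with a non-singular zero in $\Q_p^n$. Let $\alpha_1, \dotsc, \alpha_n \in \Q^*$ be such that $p, \alpha_1, \dotsc, \alpha_n$ are multiplicatively independent. Then there is a pseudo-logarithm $L$ with $f(L(\alpha_1), \dotsc, L(\alpha_n)) = 0$.
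\end{theorem}

The closest earlier work is that of Roy \cite{roy2} (see also \cite[Chapter 12]{wbook}), who found limitations of his method, in particular for the four exponentials problem. The theorems above allow arbitrary auxiliary logarithms, and they treat all regulators at once. They rest on a lower bound for the rank of a linear matrix along a subvariety (Theorem~\ref{t:adm}). When the subvariety is the whole space, this bound is a form of the inequality between commutative and non-commutative rank due to Flanders \cite{flanders} and Fortin--Reutenauer \cite{fr}.

We do not prove Conjecture~\ref{c:gross}, and our results cast no doubt on it. They say nothing about methods that use more than (L1)--(L4). Algebraic independence results for complex periods have recently been announced in \cite{openai}; we know of no $p$-adic counterpart. As evidence for the conjecture, we show that the true logarithm behaves as predicted for almost all members of certain families. The proof uses no transcendence theory and is a direct application of a theorem of Smith \cite{smith}. Characters are ordered by the norm of the conductor.

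\begin{theorem} \label{t:density}
Let $F$ be a totally real field.
\begin{enumerate}
\item Let $p=2$. For a set of totally odd quadratic characters $\chi$ of $F$ of density one, all principal minors of $\sM_2(\chi)$ are non-zero.
\item Let $p$ be odd, and let $\chi$ be a totally odd character of $F$ of order dividing $p-1$. For a set of characters $\psi$ of $F$ of order $p$ of density one, all principal minors of $\sM_p(\chi\psi)$ are non-zero.
\end{enumerate}
In particular Conjecture~\ref{c:gross} holds for these characters.
\end{theorem}

\section{Linear Matrices}

\subsection{Semistability}

In this section we work over $\C$. A {\em linear matrix} on $\C^N$ is a map
\[ M(x) = \sum_{j=1}^N x_j M_j, \qquad M_j \in \Hom(A,B), \]
where $A$ and $B$ are Hermitian spaces of dimensions $a$ and $b$. A {\em subpair} is a pair of subspaces $(A', B')$ with $M_j A' \subset B'$ for all $j$. We call $M$ semistable if $a, b > 0$ and (\ref{e:ss}) holds for all subpairs. We write $\| \cdot \|$ for the Hilbert--Schmidt norm.

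Every linear matrix has a Harder--Narasimhan filtration by subpairs
\begin{equation} \label{e:hn}
0 = (A_0,B_0) \subset (A_1, B_1) \subset \cdots \subset (A_n, B_n) = (A,B).
\end{equation}
It is obtained by taking a maximal subpair for which $\dim A'/\dim B'$ is largest and repeating with the quotient. If the $i$th graded piece has dimensions $(a_i,b_i) \neq (0,0)$, then the ratios $a_i/b_i \in [0,\infty]$ decrease, and the piece is semistable unless $a_ib_i=0$.

The following normalization is standard.

\begin{lemma} \label{l:balanced}
If $M$ is semistable, then the closure of its orbit under $\GL(A) \times \GL(B)$ contains a linear matrix $M'$ with
\begin{equation} \label{e:balanced}
\sum_j M_j'^* M_j' = \frac{1}{a} \cdot 1_A, \qquad \sum_j M_j' M_j'^* = \frac{1}{b} \cdot 1_B.
\end{equation}
\end{lemma}

\begin{proof}
By King's criterion \cite[Proposition 3.1]{king}, some homogeneous invariant of $\SL(A) \times \SL(B)$ of positive degree does not vanish at $M$. Hence the closure of the orbit of $M$ under this group does not contain $0$. Take a point of minimal norm in it. Differentiating the norm along traceless Hermitian endomorphisms shows that the two sums in (\ref{e:balanced}) are scalars. They have the same trace, which we scale to $1$.
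\end{proof}

We call $M'$ {\em balanced} if (\ref{e:balanced}) holds. Then $\sum_j \|M_j'\|^2 = 1$, and the balanced matrices of a given size form a compact set.

\subsection{Admissible cones}

By a {\em cone} we mean a non-empty Zariski closed subset $X \subset \C^N$ that is stable under scalars. It may be reducible. Let $\rk_X M$ be the maximal rank of $M(x)$ for $x \in X$.

\begin{defn}
A cone $X \subset \C^N$ is {\em admissible} if
\begin{equation} \label{e:adm}
\sum_j \|M_j\|^2 \le (\alpha + \beta) \rk_X M
\end{equation}
for every linear matrix $M$ on $\C^N$ and all real $\alpha, \beta > 0$ such that
\begin{equation} \label{e:ab}
\sum_j M_j^* M_j \le \alpha \cdot 1_A, \qquad \sum_j M_j M_j^* \le \beta \cdot 1_B.
\end{equation}
\end{defn}

A cone that contains an admissible cone is admissible. If (\ref{e:ab}) holds and $P$, $Q$ are orthogonal projections of $A$, $B$, then
\begin{equation} \label{e:proj}
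\sum_j \|M_j P\|^2 \le \alpha \rk P, \qquad \sum_j \|Q M_j\|^2 \le \beta \rk Q.
\end{equation}

\begin{prop} \label{p:criterion}
An irreducible cone $X$ is admissible if and only if
\[ \rk_X M \ge \frac{ab}{a+b} \]
for every semistable linear matrix $M$. In particular, the admissibility of an irreducible cone does not depend on the linear coordinates.
\end{prop}

\begin{proof}
Suppose that $X$ is admissible and $M$ is semistable. The matrix $M'$ of Lemma~\ref{l:balanced} has $\rk_X M' \le \rk_X M$, and (\ref{e:adm}) gives $1 \le (1/a + 1/b) \rk_X M'$.

Conversely, assume the rank bound, let $M$ satisfy (\ref{e:ab}), and consider the filtration (\ref{e:hn}). Since $X$ is irreducible, all graded pieces attain their maximal rank at a common point of $X$. Therefore
\[ \rk_X M \ge \sum_i \frac{a_i b_i}{a_i+b_i}. \]
Choose $h$ so that $\alpha a_i \ge \beta b_i$ exactly when $i \le h$. Let $P$ and $Q$ be the projections onto $A_h^\perp$ and $B_h$. Then $M_j(1-P) = QM_j(1-P)$, so (\ref{e:proj}) gives
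\[ \sum_j \|M_j\|^2 \le \alpha \sum_{i>h} a_i + \beta \sum_{i \le h} b_i = \sum_i \min(\alpha a_i, \beta b_i). \]
Now (\ref{e:adm}) follows, because
\[ \min(\alpha a_i, \beta b_i) \le \frac{b_i \cdot \alpha a_i + a_i \cdot \beta b_i}{a_i+b_i} = (\alpha+\beta) \frac{a_ib_i}{a_i+b_i}. \qedhere \]
\end{proof}

Unlike semistability, condition (\ref{e:ab}) is inherited by every block of a matrix. This makes the following induction possible. Let $T = \{(x,y) \in \C^2 : xy=0\}$.

\begin{prop} \label{p:cross}
If $Y \subset \C^N$ is admissible, then so are $T \times Y \subset \C^{N+2}$ and $\C \times Y \subset \C^{N+1}$.
\end{prop}

\begin{proof}
Let $M$ be a linear matrix on $\C^{N+2}$ satisfying (\ref{e:ab}), with coefficients $M_x$, $M_y$, $M_1, \dotsc, M_N$. By symmetry we may assume that $\|M_x\| \ge \|M_y\|$. Let $P$ be the projection onto $(\ker M_x)^\perp$ and $Q$ the projection onto the image of $M_x$. Both have rank $e = \rk M_x$. For each of the $N+2$ indices $j$ put $M_j' = (1-Q)M_j(1-P)$. Splitting $M_j$ into four blocks, we find
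\[ \|M_j\|^2 = \|M_jP\|^2 + \|QM_j\|^2 - \|QM_jP\|^2 + \|M_j'\|^2. \]
We sum over $j$. Since $QM_xP = M_x$, $M_x' = 0$ and $\|M_y'\| \le \|M_y\| \le \|M_x\|$, we obtain from (\ref{e:proj})
\[ \sum_j \|M_j\|^2 \le (\alpha+\beta) e + \sum_{j=1}^N \|M_j'\|^2. \]
The linear matrix $M'$ on $\C^N$ with coefficients $M_1', \dotsc, M_N'$ again satisfies (\ref{e:ab}). As $Y$ is admissible, the right side is at most $(\alpha+\beta)(e + \rk_Y M')$.

It remains to see that $\rk_{T \times Y} M \ge e + \rk_Y M'$. Let $z \in Y$ and let $\epsilon \neq 0$ be small. The block of $M(1,0,\epsilon z)$ cut out by $P$ and $Q$ is invertible, and its Schur complement is $\epsilon(M'(z) + O(\epsilon))$. Hence $M(1,0,\epsilon z)$ has rank at least $e + \rk M'(z)$.

The case $M_y = 0$ of this argument proves the assertion for $\C \times Y$.
\end{proof}

Next we show that admissibility can be checked after a degeneration. Let $w \in \Z^N$. For a polynomial $f$, let $\ini_w f$ be the sum of its terms of highest $w$-weight. If $I$ is the ideal of a cone $X \subset \C^N$, let $\ini_w I$ be the ideal spanned by the $\ini_w f$ for $f \in I$, and let $X_w$ be its zero set.

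\begin{prop} \label{p:degen}
Let $X$ and $Y$ be irreducible cones. If $X_w \times Y$ is admissible, then so is $X \times Y$.
\end{prop}

\begin{proof}
Let $M(x,y)$ be semistable and put $e = \rk_{X \times Y} M$. For $t > 0$ write $t^w x = (t^{w_1}x_1, \dotsc, t^{w_N}x_N)$ and $I_t = \{f(t^w x) : f \in I\}$. In each degree, $I_t$ tends to $\ini_w I$ in the Grassmannian as $t \to \infty$.

The linear matrix $M(t^w x, y)$ is semistable. For each fixed $y \in Y$, its minors of size $e+1$ are polynomials in $x$ that lie in $I_t$. The same is then true for a balanced matrix $M^{(t)}$ in the closure of its orbit. By compactness, the $M^{(t)}$ converge to a balanced matrix $M^{(\infty)}$ along some sequence $t \to \infty$. For each $y \in Y$, the minors of size $e+1$ of $M^{(\infty)}(x,y)$ lie in $\ini_w I$. Hence $\rk_{X_w \times Y} M^{(\infty)} \le e$, and (\ref{e:adm}) gives $1 \le (1/a+1/b)e$. We conclude by Proposition~\ref{p:criterion}.
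\end{proof}

\subsection{Hypersurfaces and determinantal varieties}

Let $Z(m, \delta)$ be the irreducible cone of $m \times m$ matrices of corank at least $\delta$.

\begin{theorem} \label{t:adm}
Let $Y$ be an irreducible admissible cone. Then $X \times Y$ is admissible in each of the following cases.
\begin{enumerate}
\item $X$ is the zero set of an irreducible homogeneous polynomial $f$ of degree $d \ge 2$.
\item $X = Z(m,\delta)$ with $0 \le 3\delta \le m+1$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Propositions~\ref{p:cross} and~\ref{p:degen}, it suffices to find linear coordinates and a weight $w$ such that $X_w \subset \C^N$ contains $T^c \times \C^{N-2c}$ for some $c$.

(1) Choose coordinates so that $(1,0,\dotsc,0)$ is a non-singular point of $X$ with tangent hyperplane $x_2=0$. Up to a scalar, $f$ is then the sum of $x_1^{d-1}x_2$ and terms of lower degree in $x_1$. For $w = (1,0,\dotsc,0)$ we get $X_w = T \times \C^{N-2}$.

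(2) The case $\delta=0$ is clear, so let $\delta > 0$. Put $n = m - \delta$, and note that $2\delta - 1 \le n$. Give the matrix entry $x_{uv}$ the weight $uv$. By the rearrangement inequality, the initial form of a minor of size $n+1$ is the product of its diagonal entries,
\begin{equation} \label{e:diag}
x_{u_0v_0} x_{u_1v_1} \cdots x_{u_nv_n}, \qquad u_0 < \cdots < u_n, \quad v_0 < \cdots < v_n.
\end{equation}
By \cite[Theorem 1]{sturmfels}, the minors form a Gr\"obner basis of the ideal $I$ of $X$ with these leading terms. Comparing Hilbert functions, we see that the monomials (\ref{e:diag}) generate $\ini_w I$.

For $1 \le i, j \le \delta$, consider the pair of entries
\[ x_{i+t,\, j+t}, \qquad t \in \{i+j-2,\ i+j-1\}. \]
All indices here lie between $1$ and $3\delta - 1 \le m$. The difference of the two indices is $i-j$, and their sum is $3(i+j)-4$ or $3(i+j)-2$. Hence the $\delta^2$ pairs are disjoint. We claim that a matrix with a zero in each pair lies in $X_w$. This gives the required inclusion with $c = \delta^2$.

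Say that the zero in the pair $(i,j)$ occurs at $t = \tau(i,j)$. The function $\tau$ is non-decreasing in each variable, since
\[ \tau(i,j) \le i+j-1 \le \min(\tau(i+1,j), \tau(i,j+1)), \]
and it takes values in $\{0, \dotsc, n\}$. Given a monomial (\ref{e:diag}), the sequences $i_t = u_t - t$ and $j_t = v_t - t$ are non-decreasing with values in $\{1, \dotsc, \delta\}$. Thus $t \mapsto \tau(i_t,j_t)$ is a non-decreasing map from $\{0, \dotsc, n\}$ to itself, and it has a fixed point $t$. For this $t$ the factor $x_{u_tv_t} = x_{i_t+t,\, j_t+t}$ is zero. So all monomials (\ref{e:diag}) vanish, as claimed.
\end{proof}

\begin{remark}
The pattern of pairs, and the condition $2\delta - 1 \le n$, are modelled on Strassen's degeneration of the matrix multiplication tensor to a diagonal tensor \cite{strassen}. The generic matrix itself shows that $Z(m,\delta)$ is not admissible if $2\delta > m$. We do not know what happens for $(m+1)/3 < \delta \le m/2$. The first open case is $Z(4,2)$.
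\end{remark}

\section{Pseudo-logarithms}

\subsection{Construction}

For $\lambda \in \Qbar_p^N$, let $X_\lambda \subset \C^N$ be the zero set of all homogeneous polynomials over $\Qbar$ that vanish at $\lambda$. This is an irreducible cone.

\begin{lemma} \label{l:span}
Suppose that the coordinates of $\lambda$ are linearly independent over $\Qbar$. The inequality in {\rm (L4)} holds for all semistable matrices with entries in their $\Qbar$-span if and only if $X_\lambda$ is admissible.
\end{lemma}

\begin{proof}
The matrices with entries in the span are the $M(\lambda)$, where $M$ is a linear matrix defined over $\Qbar$. Since minors are homogeneous, $\rk M(\lambda) = \rk_{X_\lambda} M$. The subpairs of $M$ of given dimensions form a projective variety over $\Qbar$. Hence $M(\lambda)$ is semistable if and only if $M$ is semistable over $\C$. Finally, the semistable linear matrices of size $b \times a$ with $\rk_{X_\lambda} M < ab/(a+b)$ form a locally closed set defined over $\Qbar$. It has a complex point if and only if it has an algebraic one. Now apply Proposition~\ref{p:criterion}.
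\end{proof}

Let $k = \Qbar \cap \Q_p$, so that $D = \Gal(\Qbar/k)$. The group $\Qbar^*/\ker(\log_p)$ is a $\Q$-vector space, and we put
\[ \cV = (\Qbar^*/\ker(\log_p)) \otimes_\Q \Qbar. \]
Let $D$ act on both factors. This action is semilinear with open stabilizers, so Galois descent gives $\cV = \cV^D \otimes_k \Qbar$. Consequently, $k$-linear maps $\cV^D \to \Q_p$ correspond bijectively to homomorphisms $\Qbar^* \to \Qbar_p$ that satisfy (L2) and vanish on $\ker(\log_p)$. Properties (L1) and (L3) together say that $1$ and the images of a basis of $\cV^D$ are linearly independent over $\Qbar$.

A point of an irreducible $\Qbar$-variety $Z$ is called {\em generic} over a field $\Omega \supset \Qbar$ if every polynomial over $\Omega$ that vanishes at the point vanishes on $Z$.

\begin{prop} \label{p:construct}
Let $\cV^D = \cW \oplus \bigoplus_{i} \cW_i$, where the $\cW_i$ are finite dimensional. For each $i$ let $Z_i \subset \Hom_k(\cW_i, \C)$ be a cone that, in suitable linear coordinates over $\Qbar$, is a product of cones as in Theorem~\ref{t:adm} defined over $\Qbar$. Suppose that for every countable field $\Omega$ with $\Qbar \subset \Omega \subset \Qbar_p$, each $Z_i$ has a point in $\Hom_k(\cW_i, \Q_p)$ that is generic over $\Omega$.

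Then there is a pseudo-logarithm that equals $\log_p$ on $\cW$ and whose restriction to each $\cW_i$ is a generic point of $Z_i$ over $\Qbar$.
\end{prop}

\begin{proof}
There are countably many $\cW_i$. Choose $h_i \in \Hom_k(\cW_i, \Q_p)$ successively, so that $h_i$ is a generic point of $Z_i$ over the field generated by $\Qbar$, by $\log_p(\Qbar^*)$, and by the values of the earlier $h_j$. Define $L$ to be $\log_p$ on $\cW$ and $h_i$ on $\cW_i$. Then (L2) holds.

Each of the remaining properties involves finitely many values of $L$ at a time. Let $\lambda$ be the vector formed by $1$ and the values of $\log_p$ on finitely many elements of a basis of $\cW$. Since $\log_p$ satisfies (L3) and (L4), the cone $X_\lambda$ spans its ambient space and is admissible. Write the $h_i$ in coordinates and put $\mu = (\lambda, h_1, \dotsc, h_n)$. By the choice of the $h_i$, the Zariski closure of $\mu$ over $\Qbar$ is the product of the closure of $\lambda$ with the $Z_i$. As the $Z_i$ are cones,
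\[ X_\mu = X_\lambda \times Z_1 \times \cdots \times Z_n. \]
Each factor spans its ambient space, so the coordinates of $\mu$ are linearly independent over $\Qbar$. This proves (L1) and (L3). Repeated application of Theorem~\ref{t:adm} shows that $X_\mu$ is admissible, and (L4) follows from Lemma~\ref{l:span}.
\end{proof}

We will obtain generic points from the following fact: for countable $\Omega$, every non-empty open subset of $\Q_p^n$ contains a point whose coordinates are algebraically independent over $\Omega$.

\begin{proof}[Proof of Theorem~\ref{t:hyp}]
The $\alpha_i$ form a basis of a subspace $\cW_1 \subset \cV^D$. Let $\cW$ be a complement and let $Z_1$ be the zero set of $f$. Near a non-singular zero, the implicit function theorem lets us choose $n-1$ coordinates of a $\Q_p$-point of $Z_1$ freely in an open set. If they are algebraically independent over $\Omega$, the point is generic over $\Omega$. Now apply Proposition~\ref{p:construct}.
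\end{proof}

The regulators lead to the following cones. Let $G$ be a finite quotient of $\Gal(\Qbar/\Q)$, let $U$ be a finitely generated $\Q[G]$-module, and put $\sH = \End_G(U)$. If $n_\rho$ is the multiplicity of $\rho$ in $U \otimes \Qbar$, then $\sH \otimes \Qbar$ is the product of the algebras of $n_\rho \times n_\rho$ matrices. Define
\begin{equation} \label{e:zu}
Z(U) = \prod_{n_\rho > 0} Z(n_\rho, \delta_\rho) \subset \sH \otimes \C, \qquad \delta_\rho = s(\rho) \left\lfloor \frac{n_\rho + 1}{3s(\rho)} \right\rfloor.
\end{equation}
Since $3\delta_\rho \le n_\rho+1$, each factor is covered by Theorem~\ref{t:adm}.

\begin{lemma} \label{l:points}
For every countable field $\Omega$ with $\Qbar \subset \Omega \subset \Qbar_p$, the cone $Z(U)$ has a point in $\sH \otimes \Q_p$ that is generic over $\Omega$.
\end{lemma}

\begin{proof}
The simple factor of $\sH \otimes \Q_p$ attached to $\rho$ is the algebra of square matrices of size $n_\rho/s(\rho)$ over a division algebra of index $s(\rho)$. Let $\epsilon \in \sH \otimes \Q_p$ be an idempotent that is diagonal in each such factor, with $\delta_\rho/s(\rho)$ zeros on the diagonal. Over $\Qbar_p$, its $\rho$-component has corank $\delta_\rho$. Hence $Z(U)$ is the image of the morphism $(x,y) \mapsto x \epsilon y$. Choose $x,y \in \sH \otimes \Q_p$ whose coordinates in a basis of $\sH$ are algebraically independent over the field generated by $\Omega$ and the coordinates of $\epsilon$. Then $x \epsilon y$ is generic over $\Omega$.
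\end{proof}

\subsection{The Gross regulator} \label{ss:gross}

Let $K \subset \Qbar$ be a CM field that is Galois over $\Q$ with group $G$, and let $D_K$ be the image of $D$ in $G$. The primes of $K$ above $p$ correspond to $D_K \backslash G$. Let $S$ be the minus part of the space of $\Q$-valued functions on this set, with $G$ acting by right translation. Let $U$ be the minus part of $\cO_K[1/p]^* \otimes \Q$. For a pseudo-logarithm $L$, define $G$-equivariant maps $o\colon U \to S$ and $\ell_L \colon U \to S \otimes \Q_p$ by
\[ o(u)(g) = \ord_p(gu), \qquad \ell_L(u)(g) = \frac{1}{\# D_K} \sum_{\sigma \in D_K} L(\sigma g u). \]
These maps are compatible with enlarging $K$. The map $o$ is an isomorphism, since the class group is finite and the units have no minus part.

Let $\rho$ be a totally odd representation of $G$. We write $\sM_L(\rho)$ for the endomorphism of $\Hom_G(\rho, U \otimes \Qbar_p)$ induced by $-o^{-1} \circ \ell_L$. This space has dimension $r(\rho) = \dim \rho^D$.

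Suppose that $K \supset H$. The $\chi^{-1}$-eigenspace of $\Gal(K/F)$ in $U \otimes \Qbar_p$ has basis $(u_\fp)_{\fp \in R}$. Coordinates on the corresponding eigenspace in $S \otimes \Qbar_p$ are given by evaluation at one prime above each $\fq \in R$. In these coordinates, $o$ and $\ell_L$ are non-zero multiples of the $o_\fq$ and of the $\ell_\fq$ formed with $L$. Frobenius reciprocity therefore gives
\begin{equation} \label{e:corank}
\corank \sM_L(\chi) = \corank \sM_L(\Ind_F^\Q \chi^{-1}) = \sum_\rho m_\rho \corank \sM_L(\rho^\vee).
\end{equation}
Note that $r(\rho^\vee) = r(\rho)$ and $s(\rho^\vee) = s(\rho)$.

Now let $\pi$ be a totally odd irreducible representation of $G$ over $\Q$, and denote $\pi$-isotypic components by a subscript. Composition with $-o$, followed by evaluation at $1 \in G$, gives isomorphisms
\begin{equation} \label{e:dual}
\End_G(U_\pi) \cong \Hom_G(U_\pi, S) \cong \Hom_{D_K}(U_\pi, \Q) \cong \Hom(U_\pi^{D_K}, \Q).
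\end{equation}
After tensoring with $\Q_p$, they send $-o^{-1} \circ \ell_L$ to the restriction of $L$ to $U_\pi^{D_K}$. Thus
\[ \cW_\pi = U_\pi^{D_K} \otimes k \subset \cV^D \]
is dual to $\End_G(U_\pi) \otimes k$, and the restriction of $L$ to $\cW_\pi$ is exactly the $\pi$-component of the regulator map.

\subsection{The Leopoldt regulator} \label{ss:leo}

Let $K \subset \Qbar$ now be a totally real Galois extension of $\Q$ with group $G$, and let $U = \cO_K^* \otimes \Q$. The map $x \otimes c \mapsto (c \cdot gx)_{g \in G}$ identifies $K \otimes \Q_p$ with the space of families $(x_g) \in \Qbar_p^G$ such that $x_{\sigma g} = \sigma x_g$ for $\sigma \in D$. In the same way it identifies $K \otimes k$ with the families of this kind in $\Qbar^G$. By (L2) we have a $G$-equivariant map
\begin{equation} \label{e:leo}
U \lra K \otimes \Q_p, \qquad u \longmapsto (L(gu))_{g \in G}.
\end{equation}
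The Leopoldt defect of $K$ with respect to $L$ is the dimension of the kernel of its $\Q_p$-linear extension.

Let $\pi$ be a non-trivial irreducible representation of $G$ over $\Q$, and put
\[ \cW_\pi = (U_\pi \otimes \Qbar)^D \subset \cV^D. \]
Evaluation at $g=1$ gives
\[ \Hom_G(U_\pi, K) \otimes k \cong \Hom_D(U_\pi, \Qbar) \cong \Hom_k(\cW_\pi, k). \]
By the equivariant form of Dirichlet's unit theorem and the normal basis theorem, both $U_\pi$ and the $\pi$-component of the additive group of $K$ are isomorphic to $\Q[G]_\pi$. Fix an isomorphism between them. Then $\cW_\pi$ is again dual to $\End_G(U_\pi) \otimes k$, and the restriction of $L$ to $\cW_\pi$ is the $\pi$-component of (\ref{e:leo}). Each constituent $\rho$ of $\pi$ has multiplicity $\dim \rho$ in $U_\pi \otimes \Qbar$.

\begin{proof}[Proof of Theorems~\ref{t:main} and~\ref{t:leo}]
Let $\pi$ run through the irreducible Artin representations of $\Gal(\Qbar/\Q)$ over $\Q$ that have non-abelian image and are totally odd or totally even. The spaces $U_\pi$ and $\cW_\pi$ of \S\ref{ss:gross} and \S\ref{ss:leo} do not change when $K$ is enlarged. The isotypic decomposition of $\Qbar^*/\ker(\log_p)$ under $\Gal(\Qbar/\Q)$ induces a direct sum decomposition of $\cV^D$, and $\cW_\pi$ lies in the summand of $\pi$. Hence the sum of the $\cW_\pi$ is direct, and it has a complement $\cW$ containing the summands of all representations with abelian image.

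By Lemma~\ref{l:points}, we may apply Proposition~\ref{p:construct} with the cones $Z(U_\pi)$. The resulting pseudo-logarithm $L$ equals $\log_p$ on the maximal abelian extension of $\Q$. For a constituent $\rho$ of one of the $\pi$, the $\rho$-component of the regulator map is a generic point of $Z(n_\rho, \delta_\rho)$, so its corank is $\delta_\rho$. Here $n_\rho = r(\rho)$ in the odd case and $n_\rho = \dim \rho$ in the even case.

It remains to treat the non-trivial $\rho$ of dimension one, for which $\delta_\rho = 0$. For any pseudo-logarithm and any $\rho$, the duality between $\cW_\pi$ and $\End_G(U_\pi) \otimes k$ shows that the $n_\rho^2$ entries of the $\rho$-component are the values of $L$ on linearly independent elements of $\cV$. By (L1) and (L3) they are non-zero. So this component is invertible whenever $n_\rho \le 1$. Both theorems now follow by summing over $\rho$, using (\ref{e:corank}) for the first.
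\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:main}]
If $r(\rho) \le 1$ for all constituents, then $\sR_L(\chi) \neq 0$ by (\ref{e:corank}) and the last paragraph of the preceding proof. If $r(\rho) \ge 2$ for some constituent, then $\sR_L(\chi) = 0$ for the pseudo-logarithm of Theorem~\ref{t:main}.
\end{proof}

\section{Evidence}

\subsection{Selmer groups of twists}

We return to the true logarithm. Let $\xi \in \Qbar_p$ be a primitive $p$th root of unity, and put $E = \Q_p(\xi)$, $\cO = \Z_p[\xi]$ and $\varpi = \xi - 1$. Let $\phi$ be a character of $G_F = \Gal(\overline{F}/F)$ of order dividing $p-1$, and let $N = (E/\cO)(\phi)$. Let $\Sigma$ consist of the infinite places of $F$, the primes above $p$, and the primes at which $\phi$ ramifies.

Fix local characters $\psi_v \colon G_{F_v} \to \langle \xi \rangle$ for $v \in \Sigma$. Let $\Psi$ be the set of characters $\psi \colon G_F \to \langle \xi \rangle$ with these restrictions, ordered by the norm of the conductor. For $v \in \Sigma$ fix a divisible $\cO$-submodule $W_v \subset H^1(F_v, N(\psi_v))$. For $\psi \in \Psi$, let $\Sel N(\psi) \subset H^1(F, N(\psi))$ be the Selmer group of \cite[Notation 2.1]{smith}. It is cut out by the $W_v$ at $\Sigma$. At a place outside $\Sigma$, its classes are unramified if $\psi$ is unramified, and locally trivial otherwise.

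\begin{prop} \label{p:smith}
Suppose that $W_v$ and $H^0(F_v, N(\psi_v))$ have the same $\cO$-corank for all $v \in \Sigma$. Then $\Sel N(\psi)$ is finite for a subset of $\Psi$ of density one.
\end{prop}

\begin{proof}
We apply \cite[Theorem 2.14]{smith} in the non-self-dual case. In the terminology of that paper, with $N^\vee$ the dual module, the hypotheses are as follows.
\begin{enumerate}
\item[(a)] $N$ is potentially favored and uncofavored, and the only automorphisms of $N[\varpi]$ that commute with the connecting maps are scalars.
\item[(b)] No isomorphism $N[\varpi] \cong N^\vee[\varpi]$ commutes with the connecting maps.
\item[(c)] Neither $N$ nor $N^\vee$ has a non-zero universal Selmer element.
\end{enumerate}
The conclusion depends on the integer
\[ u = \sum_{v \in \Sigma} \left( \dim W_{v,1} - \dim H^0(F_v, N[\varpi]) \right), \]
where $W_{v,1}$ is the preimage of $W_v$ in $H^1(F_v, N[\varpi])$. If $u=0$, it states that the sequence of $\varpi^j$-Selmer ranks of $N(\psi)$, for $j \ge 1$, converges in total variation to a Markov chain. The probability of passing from $n$ to $n'$ is the probability that a random $n \times n$ matrix over $\F_p$ has corank $n'$. Since the probability of passing to $0$ is at least $\prod_{i \ge 1}(1-p^{-i})$, the chain reaches $0$ almost surely. This gives the proposition, so it suffices to check (a), (b), (c) and $u=0$.

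The module $N[\varpi]$ is one-dimensional over $\F_p$, and $N/N[\varpi] \cong N$. Hence all Tamagawa ratios are $1$, every twist is favored, and (a) holds.

If $p$ is odd, a complex conjugation acts on $N[\varpi]$ and $N^\vee[\varpi]$ by opposite signs. If $p=2$, it acts trivially on $N[4] = \Z/4\Z$ and non-trivially on $N^\vee[4] = \mu_4$, so its connecting map vanishes for $N$ but not for $N^\vee$. This proves (b).

A universal Selmer element is a class in $H^1(F, N[\varpi])$ that, in particular, vanishes on every procyclic subgroup of $G_{F(\mu_p)}$. It therefore vanishes over the extension of $F(\mu_p)$ cut out by $\phi$. This field has degree prime to $p$ over $F$, so the class is zero. The same applies to $N^\vee$, which proves (c).

Finally, write $H^0_v = H^0(F_v, N(\psi_v))$. The long exact sequence for multiplication by $\varpi$ gives
\[ \dim W_{v,1} = \corank_\cO W_v + \dim H^0_v/\varpi H^0_v, \]
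while $\dim H^0(F_v, N[\varpi]) = \corank_\cO H^0_v + \dim H^0_v/\varpi H^0_v$. Hence $u=0$.
\end{proof}

\subsection{The principal minors}

\begin{proof}[Proof of Theorem~\ref{t:density}]
Take $\phi = 1$ in part (1) and $\phi = \chi^{-1}$ in part (2). The characters in question are the totally odd characters of the form $\eta = (\phi\psi)^{-1}$. There are finitely many choices of $(\psi_v)_{v \in \Sigma}$, so we may fix one and work with the family $\Psi$. The set $R$ attached to $\eta$ is then independent of $\psi$, and it suffices to treat the principal minor attached to one subset $J \subset R$.

For $\fq \in R$ put $g_\fq = \ell_\fq$ if $\fq \in J$, and $g_\fq = o_\fq$ otherwise. Since $o_\fq(u_\fp) = 0$ for $\fp \neq \fq$, the minor is a non-zero multiple of
\begin{equation} \label{e:det}
\det (g_\fq(u_\fp))_{\fp,\fq \in R}.
\end{equation}
Let $V = E(\eta^{-1})$. For $\fq \in R$, local class field theory identifies $H^1(F_\fq, V)$ with the continuous homomorphisms $F_\fq^* \to E$. Let $W_\fq$ be the image of the line $E g_\fq$ in $H^1(F_\fq, N(\psi))$. For the other finite places $v \in \Sigma$, let $W_v$ be the image of the unramified classes in $H^1(F_v,V)$; these form a space of the same dimension as $H^0(F_v,V)$. For infinite $v$ let $W_v = 0$. As $\eta$ is totally odd, Proposition~\ref{p:smith} applies. We must show that $\Sel N(\psi)$ is infinite when (\ref{e:det}) vanishes.

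In that case there are $c_\fq \in E$, not all zero, with $\sum_\fq c_\fq g_\fq(u_\fp) = 0$ for every $\fp \in R$. Let $H$ be the field cut out by $\eta$. There is a unique $\Gal(H/F)$-equivariant homomorphism
\[ \kappa \colon \prod_{\mathfrak{Q} \mid p} H_{\mathfrak{Q}}^* \lra V \]
that equals $c_\fq g_\fq$ at the chosen prime above each $\fq \in R$ and is zero at the primes not above $R$. It vanishes on the $u_\fp$, and therefore on $\cO_H[1/p]^*$. Since the class group of $H$ is finite and $V$ is uniquely divisible, $\kappa$ extends uniquely to a continuous homomorphism on the idele class group of $H$ that is unramified outside $p$. By class field theory we obtain a non-zero class in
\[ H^1(H,V)^{\Gal(H/F)} = H^1(F,V). \]
It restricts to $c_\fq g_\fq$ at $\fq \in R$ and to zero at the other primes above $p$. At a prime $v \nmid p$ it is unramified if $\eta$ is trivial at $v$, and otherwise it is zero because $H^1(F_v,V)=0$. The line it spans thus maps onto a non-zero divisible subgroup of $\Sel N(\psi)$.
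\end{proof}

\begin{remark}
The restriction on the order of $\chi$ comes from hypothesis (a). Taking $g_\fq = t o_\fq + \ell_\fq$ in the proof shows that any fixed $t \in \Q_p$ is an eigenvalue of the regulator matrix only for a set of characters of density zero.
\end{remark}

\end{document}
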